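\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\rO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\rab}{\mathrm{abs}}
\newcommand{\gr}{g_\mathrm{r}}
\newcommand{\gi}{g_\mathrm{i}}
\newcommand{\cg}{c_\mathrm{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Triggered Fronts in the Complex Ginzburg--Landau Equation:\\ All Dispersion Parameters and the Sharp Range of Speeds}
\author{Claude}
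\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the complex Ginzburg--Landau equation with an instability that is switched on behind a step moving with speed $c>0$. Goh and Scheel constructed fronts that emit wave trains from such a trigger when $c$ is slightly below the linear spreading speed $c_\lin$, assuming that a generic free front exists. We prove that, for all values of the dispersion parameters, trigger fronts exist if and only if $c<c_\lin$, and that there are infinitely many at each such speed. We also prove that the free front always exists and is unique and generic, and we classify all trigger fronts near $c_\lin$. For weak dispersion we continue the primary front to $c=0$ and find an explicit wedge of parameters in which it stops emitting waves at a positive speed. The proofs rest on two monotone quantities for the traveling-wave equation and on analytic continuation in the frequency.
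\end{abstract}

\section{Introduction and main results}

The complex Ginzburg--Landau equation (CGL) describes extended systems near the onset of oscillations. When the instability is switched on progressively, behind a moving interface, the speed of the interface selects the wavenumber of the emerging pattern; see \cite{growing} for a survey. The basic model, studied by Goh and Scheel \cite{GS}, is
\begin{equation}\label{e:cgl}
A_t=(1+\ri\alpha)A_{xx}+\chi(x-ct)A-(1+\ri\gamma)A|A|^2,\qquad
\chi(\xi)=\begin{cases}1,&\xi\le0,\\ \chi_+,&\xi>0.\end{cases}
\end{equation}
Here $\alpha,\gamma\in\R$, $c>0$ and $\chi_+<0$; the choice in \cite{GS} is $\chi_+=-1$. Coherent solutions $\re^{\ri\omega t}A(\xi)$, with $\xi=x-ct$, are $C^1$ solutions of
\begin{equation}\label{e:tw}
(1+\ri\alpha)A''+cA'+(\chi-\ri\omega)A-(1+\ri\gamma)A|A|^2=0.
\end{equation}

\paragraph{Free fronts.}
For $\chi\equiv1$ and $|k|<1$, the wave train $A^\mathrm{p}(\xi;k)=\sqrt{1-k^2}\,\re^{-\ri k\xi}$ solves \eqref{e:tw} when $\omega=\Omega(k;c)$. The dispersion relation and the group velocity are
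\[
\Omega(k;c)=(\gamma-\alpha)k^2-ck-\gamma,\qquad \cg=\partial_k\Omega=2(\gamma-\alpha)k-c.
\]
We call a wave train \emph{outgoing} if $\cg<0$. For given $(c,\omega)$ there is at most one outgoing wave train. Linear theory \cite{vS} predicts that the state $A=0$ is invaded with
\[
c_\lin=2\sqrt{1+\alpha^2},\quad \omega_\lin=\alpha,\quad
\nu_\lin=-\frac{1-\ri\alpha}{\sqrt{1+\alpha^2}},\quad
k_\lin=-\frac{\alpha+\gamma}{\sqrt{1+\alpha^2}+\sqrt{1+\gamma^2}}.
\]
We say that $A$ \emph{connects $A^\mathrm{p}(\cdot;k)$ to $0$} if $A\to0$ as $\xi\to+\infty$ and $A-\re^{\ri\theta}A^\mathrm{p}(\cdot;k)\to0$ as $\xi\to-\infty$, for some $\theta\in\R$. The following two notions are taken from \cite{GS}.

\begin{Definition}[Free fronts]
A free front is a solution $A^\mathrm{f}$ of \eqref{e:tw}, with $\chi\equiv1$ and $(c,\omega)=(c_\lin,\omega_\lin)$, that connects $A^\mathrm{p}(\cdot;k_\lin)$ to $0$. It is generic if
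\[
\re^{-\nu_\lin\xi}A^\mathrm{f}(\xi)=\cA_\infty\xi+\cB_\infty+o(1)\quad\text{as }\xi\to+\infty,\qquad\text{with }\cA_\infty\ne0.
\]
\end{Definition}

\begin{Definition}[Trigger fronts]
A trigger front is a solution of \eqref{e:tw}, with $\chi$ as in \eqref{e:cgl} and some $\omega\in\R$, that connects an outgoing wave train to $0$. For a small threshold $\delta>0$, its interface distance is $\xi_*=-\sup\{\xi:|A(\xi)|\ge\delta\}$.
\end{Definition}

We identify solutions that differ by a constant phase factor.

\paragraph{Earlier work.}
The main theorem of \cite{GS} assumes that a generic free front exists. It gives trigger fronts for $0<c_\lin-c\ll1$, with expansions of their frequency, wavenumber and position. The authors observe that their construction yields a countable family of fronts. They prove the assumption for $|\alpha-\gamma|\ll1$ and test it numerically elsewhere.

In that perturbative regime, Goh and de Rijk \cite{GdR} proved spectral stability for $|\alpha|<1/\sqrt2$. Dunn, Goh and Krewson \cite{DGK} continued the fronts numerically and noted that existence at other speeds, and for oblique stripes, had yet to be proved. Slowly varying triggers are treated formally and numerically in \cite{ramp}. For the real equation, $\alpha=\gamma=0$, positive fronts are known to exist for $0\le c<2$ \cite{MS,Mon}. We know of no such result for general $\alpha,\gamma$, where the equation has no comparison principle.

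\paragraph{Main results.}
We write
\[
\eps=1-\frac{c^2}{c_\lin^2},\qquad \omega_\rab(c)=-\alpha+\frac{\alpha c^2}{2(1+\alpha^2)}.
\]
For $c<c_\lin$, the absolute spectrum \cite{SS} of the unstable state meets the imaginary axis at $\ri\omega_\rab(c)$. Our first result removes both the assumption and the restriction on the speed.

\begin{Theorem}[Sharp range of speeds]\label{t:1}
Let $\alpha,\gamma\in\R$, $\chi_+<0$ and $c>0$. Trigger fronts exist if and only if $c<c_\lin$. More precisely:
\begin{enumerate}
\item[(i)] Every nonzero bounded solution of \eqref{e:tw} has $c<c_\lin$ and $|\omega-\omega_\rab(c)|\le\eps\max\{|\alpha|,|\gamma-\alpha|\}$.
\item[(ii)] For every $c\in(0,c_\lin)$ there are trigger fronts, indexed by all large integers $j$, whose frequencies and interface distances satisfy
\[
\omega_j=\omega_\rab(c)+\rO\Big(\frac{\log j}{j}\Big),\qquad \xi_{*,j}=\frac{\pi j}{\sqrt\eps}+\rO(\log j),\qquad j\to\infty.
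\]
\end{enumerate}
\end{Theorem}

Next, the assumption of \cite{GS} always holds.

\begin{Theorem}[Free fronts]\label{t:2}
For all $\alpha,\gamma\in\R$ there is a free front. It is unique up to translation and phase, it is generic, and
\begin{equation}\label{e:imBA}
\Im\frac{\cB_\infty}{\cA_\infty}=\frac{\alpha-\gamma}{(1+\alpha^2)|\cA_\infty|^2}\int_\R \re^{2\xi/\sqrt{1+\alpha^2}}\,|A^\mathrm{f}|^4\rd\xi .
\end{equation}
\end{Theorem}

For small $\delta$, the last crossing of the level $\delta$ by $|A^\mathrm{f}|$ is transverse. Translate $A^\mathrm{f}$ so that this crossing is at $\xi=0$, and set, with the principal square root,
\[
Z_0=\frac{\cB_\infty}{\cA_\infty}+\sqrt{\frac{1+\ri\alpha}{1-\chi_+}}.
\]
Let $k_\rab(c)$ be the wavenumber of the outgoing wave train with frequency $\omega_\rab(c)$.

\begin{Theorem}[All fronts near $c_\lin$]\label{t:3}
Let $\alpha,\gamma\in\R$ and $\chi_+<0$. There is $\eps_0>0$ such that, for $0<\eps<\eps_0$, the set of all trigger fronts consists of exactly one front for each integer $j\ge1$. These fronts depend analytically on $(\alpha,\gamma,c)$, and
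\begin{align*}
\omega_j&=\omega_\rab(c)+\frac{2(1+\alpha^2)\Im Z_0}{\pi j}\,\eps^{3/2}+\rO(\eps^2/j),\\
k_j&=k_\rab(c)-\frac{(1+\alpha^2)\Im Z_0}{\pi j\sqrt{1+\gamma^2}}\,\eps^{3/2}+\rO(\eps^2/j),\\
\xi_{*,j}&=\pi j\,\eps^{-1/2}+\alpha\Im Z_0-\Re Z_0+\rO(\eps^{1/2}).
\end{align*}
The number $\eps_0$ and the error bounds are uniform in $j$ and locally uniform in $(\alpha,\gamma)$.
\end{Theorem}

\paragraph{Interpreting the expansions.}
The form of these expansions is due to \cite{GS}. What is new is that they need no assumption, that they are uniform in $j$, and that there are no other fronts.

Our constants differ from those printed in the arXiv version of \cite{GS}. For instance, since $\eps\sim(c_\lin-c)/\sqrt{1+\alpha^2}$, we find $\xi_{*,1}\sim\pi(1+\alpha^2)^{1/4}(c_\lin-c)^{-1/2}$. Also, our frequency correction carries no absolute value. Indeed, complex conjugation shows that $\omega_j-\omega_\rab$ is odd in $(\alpha,\gamma)$.

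\paragraph{The primary front.}
One might hope that the branch $j=1$ alone provides a trigger front at every speed in $(0,c_\lin)$. This is false in general, and for weak dispersion we can say when it fails.

\begin{Theorem}[The primary branch for weak dispersion]\label{t:4}
Let $\chi_+=-1$ and let $|\alpha|+|\gamma|$ be small. The branch $j=1$ extends to an analytic curve of solutions of \eqref{e:tw}, defined for $0\le c<c_\lin$, that connect $A^\mathrm{p}(\cdot;k_1(c))$ to $0$. One has
\begin{equation}\label{e:k0}
k_1(0)=-\frac{11\sqrt2-14}{3}\,(\gamma-\vartheta\alpha)+\rO(|\alpha|^3+|\gamma|^3),\qquad \vartheta=\frac{8+3\sqrt2}{23}\approx0.532.
\end{equation}
If $(\gamma-\alpha)k_1(0)\le0$, these solutions are trigger fronts for all $c\in(0,c_\lin)$. Otherwise their group velocity vanishes at a unique speed $c_0>0$, and they are trigger fronts exactly for $c>c_0$.
\end{Theorem}

Along a ray in the $(\alpha,\gamma)$-plane, close to the origin, the second case therefore occurs if the ray lies in the wedge $\vartheta<\gamma/\alpha<1$. The first case occurs if the ray lies outside the closed wedge.

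\paragraph{Oblique stripes and stability.}
In two space dimensions, solutions $\re^{\ri(k_yy+\omega t)}A(\xi)$ satisfy \eqref{e:tw} with $\chi-k_y^2$ and $\omega+\alpha k_y^2$ in place of $\chi$ and $\omega$. For $|k_y|<1$, a rescaling turns this into \eqref{e:tw} with a different $\chi_+<0$. By Theorem \ref{t:1}, oblique trigger fronts with speed $c>0$ thus exist precisely when $c<c_\lin(1-k_y^2)^{1/2}$. We make no claim about stability. As suggested in \cite{GS}, fronts with $j\ge2$ are probably unstable.

\paragraph{Spatial dynamics.}
As in \cite{GS}, we intersect the unstable manifold of a wave train for $\chi=1$ with the stable manifold of the origin for $\chi=\chi_+$, by adjusting the frequency and a time of flight. The new ingredient is global control of the unstable manifold (Proposition \ref{p:free} and Lemma \ref{l:flux}). We use LaSalle's invariance principle. We also use the standard fact that stable, unstable and strong unstable manifolds of equilibria of analytic vector fields are analytic, jointly with parameters. Throughout, analytic means real-analytic.

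\paragraph{Outline.}
Section \ref{s:2} explains the mechanism informally. Section \ref{s:3} proves Theorems \ref{t:1}--\ref{t:3}, and Section \ref{s:4} proves Theorem \ref{t:4}. Section \ref{s:5} lists open questions.

\section{Heuristics --- reflection and the absolute spectrum}\label{s:2}

Nothing in this section is used in the proofs.

\paragraph{Exponential matching.}
Suppose that for $\chi\equiv1$ and $\omega\approx\omega_\rab(c)$ a wave train is connected to $0$. After removing an exponential factor, the leading edge of this connection is a sum $P_+\re^{\ri\kappa\xi}+P_-\re^{-\ri\kappa\xi}$, with $\kappa\approx\sqrt\eps$. We think of the second term as a reflected wave. A trigger at distance $T$ prescribes the ratio of the two terms, which gives
\[
\re^{2\ri\kappa T}\approx\mathrm{const}\cdot P_-/P_+ .
\]
At $\omega_\rab$, $\Im\kappa$ changes sign. For large $T$, a small change of $\omega$ therefore adjusts the modulus of the left-hand side, while $T$ adjusts its argument. This does not require $c$ to be close to $c_\lin$.

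\paragraph{Two global obstacles.}
First, the connection has to exist. We obtain it from a Lyapunov function built from the energy $E$ and the flux $J$, the two classical integrals of the stationary real Ginzburg--Landau equation.

Second, $P_-$ must not vanish identically in $\omega$. When the amplitude decays slowly, one expects the reflection to be exponentially small, so a direct estimate is not promising. Instead we show that, if $P_-\equiv0$, then $J$ would stay positive along the unstable manifold for a long interval of frequencies. At the far end of that interval we show that $J$ changes sign.

\section{Heteroclinic analysis}\label{s:3}

We first set up the equation and prove the a priori bounds. We then construct connections at $\omega=\omega_\rab$, derive the matching condition, show that it is not degenerate, and solve it.

\subsection{Scalings and dimension counting}

Set $d=1+\ri\alpha$, $h=1-\chi_+$, and
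\[
\sigma=\frac{c}{2(1+\alpha^2)},\qquad \eta=\frac{\omega-\omega_\rab(c)}{1+\alpha^2},\qquad \mu=-\eps+(\alpha+\ri)\eta,\qquad g=\gr+\ri\gi=\frac{1+\ri\gamma}{1+\ri\alpha}.
\]
Thus $\gi=(\gamma-\alpha)/(1+\alpha^2)$, and $g=1$ when $\gi=0$. Complex conjugation reverses the signs of $\alpha,\gamma,\omega,k$, so we may assume $\gi\ge0$ whenever this is convenient. In the variables
\[
a=\re^{-\ri\alpha\sigma\xi}A,\qquad U=\re^{\sigma\xi}a,\qquad R=|a|^2,
\]
equation \eqref{e:tw} becomes
\begin{equation}\label{e:U}
U''=\Big(\mu+gR+\frac hd\,\mathbf 1_{\xi>0}\Big)U .
\end{equation}
The equation with $\chi\equiv1$ reads
\begin{equation}\label{e:a}
a''+2\sigma a'+(m-\ri\eta)a=gRa,\qquad m=\sigma^2-\Re\mu .
\end{equation}
Where $a\neq0$, we remove the phase as in \cite{vSH,GS} by setting $w=U'/U$. Then \eqref{e:a} gives
\begin{equation}\label{e:red}
R'=2R(\Re w-\sigma),\qquad w'=-w^2+\mu+gR .
\end{equation}

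Wave trains are the solutions $a=\sqrt{R_*}\,\re^{\ri q\xi}$, where $q=-k-\alpha\sigma$ and $R_*=1-k^2>0$. They are the equilibria $(R_*,\sigma+\ri q)$ of \eqref{e:red}, and are characterized by
\begin{equation}\label{e:wt}
m=q^2+\gr R_*,\qquad \eta=2\sigma q-\gi R_* .
\end{equation}
Along the family of wave trains at fixed $c$,
\begin{equation}\label{e:cg}
\frac{\mathrm d\eta}{\mathrm dq}=2(\sigma\gr+q\gi)=-\frac{\cg}{1+\alpha^2}.
\end{equation}
In particular, outgoing wave trains persist when the parameters are varied. The following count goes back to \cite{vSH}.

\begin{Lemma}\label{l:dim}
An outgoing wave train is a hyperbolic equilibrium of \eqref{e:red}. Its unstable manifold is one-dimensional and transverse to $\{R=R_*\}$ at the equilibrium.
\end{Lemma}

\begin{proof}
The characteristic polynomial is
\begin{equation}\label{e:char}
\lambda^3+4\sigma\lambda^2+(4\sigma^2+4q^2-2\gr R_*)\lambda-4R_*(\sigma\gr+q\gi).
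\end{equation}
It is negative at $0$, so it has a root $\lambda_\mathrm{u}>0$. The other two roots have negative sum and positive product, hence negative real parts. An eigenvector for $\lambda_\mathrm{u}$ of the form $(0,\tilde w)$ would satisfy $(\lambda_\mathrm{u}+2\sigma+2\ri q)\tilde w=0$, which is impossible.
\end{proof}

The two halves of the unstable manifold lift to solutions of \eqref{e:a}, unique up to translation and phase. The \emph{lower branch} has $R<R_*$ near $\xi=-\infty$, and the \emph{upper branch} has $R>R_*$ there. Locally in the parameters, we normalize both so that they depend analytically on parameters.

Convergence in \eqref{e:red} is exponential, so both branches approach the wave train with an asymptotic phase. Conversely, if a solution approaches the wave train, then so does its derivative, by interpolation. On $\xi\le0$, a trigger front is therefore the wave train itself or a translate of one of the two branches.

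For $\xi>0$, the equation for $a$ has eigenvalues $-\sigma\pm p$ at the origin, where $p^2=\mu+h/d$. The polynomial $d\nu^2+c\nu+\chi_+-\ri\omega$ has negative real part for $\nu\in\ri\R$. By homotopy to $c=\omega=0$, it has one root in each open half plane. Hence the origin is a saddle, and we can choose $p$ with
\begin{equation}\label{e:p}
\Re p>\sigma .
\end{equation}

\subsection{A priori bounds and nonexistence}

The next lemma is a weighted energy estimate. Exponential weights are a classical way to bound invasion speeds in CGL; see \cite{ESS}.

\begin{Lemma}\label{l:apriori}
Let $c>0$. Bounded solutions of \eqref{e:tw} satisfy $|A|+|A'|\le C$, with $C$ locally uniform in $(\alpha,\gamma,c,\omega)$. Moreover, Theorem \ref{t:1}(i) holds.
\end{Lemma}

\begin{proof}
On an interval of length $l$ we have $\sup|A'|\le 2l^{-1}\sup|A|+l\sup|A''|$. Taking $l$ small and using the equation, we see that local bounds on $A$ give local bounds on $A'$. Next,
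\begin{equation}\label{e:Q}
Q:=\Re(dA'\bar A)+\tfrac c2|A|^2\qquad\text{satisfies}\qquad Q'=|A'|^2-\chi|A|^2+|A|^4 .
\end{equation}
Multiply by $\re^{-|\xi-\xi_0|}$, integrate by parts and use Young's inequality. This gives
\[
\int_\R\re^{-|\xi-\xi_0|}\big(|A'|^2+|A|^4\big)\rd\xi\le C
\]
for all $\xi_0$, and the uniform bound follows.

Since $Q$ is bounded and $\chi_+<0$, \eqref{e:Q} shows that $A\in H^1(0,\infty)$. So $(A,A')\to0$ at $+\infty$. By \eqref{e:p}, $U$ and $U'$ then decay exponentially at $+\infty$. They also do so at $-\infty$, because $\sigma>0$. Testing \eqref{e:U} with $\bar U$ yields
\[
\int_\R|U'|^2+\mu\int_\R|U|^2+g\int_\R R|U|^2+\frac hd\int_0^\infty|U|^2=0 .
\]
Multiplying by $d$ and taking real parts, with $\Re(d\mu)=-\eps$, gives the first identity below. Taking imaginary parts directly gives the second:
\begin{align*}
\eps\int_\R|U|^2&=\int_\R|U'|^2+\int_\R R|U|^2+h\int_0^\infty|U|^2,\\
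(\omega-\omega_\rab)\int_\R|U|^2&=(\alpha-\gamma)\int_\R R|U|^2+\alpha h\int_0^\infty|U|^2 .
\end{align*}
Both claims of Theorem \ref{t:1}(i) follow.
\end{proof}

\subsection{A Lyapunov function and the existence of invasion fronts}

For solutions of \eqref{e:a}, define the flux and the energy by
\[
J=\Im(\bar aa'),\qquad E=|a'|^2+mR-\tfrac12\gr R^2 .
\]
Where $R>0$ we have $|a'|^2=(|a|')^2+J^2/R$ and $\Im w=J/R$. Differentiating gives
\begin{equation}\label{e:EJ}
J'=-2\sigma J+R(\eta+\gi R),\qquad E'=-4\sigma|a'|^2+2(\eta+\gi R)J .
\end{equation}

\begin{Proposition}\label{p:free}
Let $\alpha,\gamma\in\R$, $0<c\le c_\lin$ and $\eta=0$. Then \eqref{e:a} has exactly one wave train, and it is outgoing. Its lower branch converges to the origin. On its upper branch, $(a,a')$ is unbounded.
\end{Proposition}

\begin{proof}
Assume $\gi\ge0$ and put $b=\gi/(2\sigma)$. Here $m=\sigma^2+\eps>0$, and \eqref{e:wt} reads
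\[
q=bR_*,\qquad m=\gr R_*+b^2R_*^2 .
\]
Since $b>0$ or $\gr=1$, there is exactly one positive solution $R_*$. The wave train is outgoing, because $\sigma\gr+q\gi=\sigma(m+q^2)/R_*>0$.

By \eqref{e:EJ}, $J'=2\sigma(bR^2-J)$. On both branches, therefore, $J>0$ if $b>0$ and $J\equiv0$ if $b=0$. On $\{J\ge0\}$ consider the $C^1$ function
\[
L=E-\tfrac43\sqrt b\,J^{3/2}.
\]
Where $R>0$, \eqref{e:EJ} gives
\[
L'=-4\sigma\Big[(|a|')^2+\frac{\sqrt J}{R}\big(\sqrt J+\sqrt bR\big)\big(\sqrt J-\sqrt bR\big)^2\Big]\le0 .
\]
Where $R=0$, $L'=-4\sigma|a'|^2$. If $L$ is constant on an interval, then so are $R$ and $J$, and the solution is the origin or the wave train. Hence $L<L_*$ on both branches, where $L_*$ is the value at the wave train. By LaSalle's principle, a bounded branch converges to the origin.

On $\{R=R_*,\ J\ge0\}$ we have
\[
L\ge \frac{J^2}{R_*}-\tfrac43\sqrt b\,J^{3/2}+mR_*-\tfrac12\gr R_*^2\ge L_*,
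\]
since the middle expression is minimal at $J=bR_*^2$. So neither branch meets $\{R=R_*\}$. The upper branch then cannot converge to the origin, and is unbounded. On the lower branch $R<R_*$, hence $J\le bR_*^2$, and $L<L_*$ bounds $|a'|$. It therefore converges to the origin.
\end{proof}

\subsection{The leading edge and the matching condition}

Fix parameters as in Proposition \ref{p:free}, and let $(\alpha,\gamma,c,\omega)$ vary in a small neighborhood. Write $v=(v_1,v_2)=(a,a'+\sigma a)=\re^{-\sigma\xi}(U,U')$.

\begin{Lemma}\label{l:match}
There are $T_0>0$, a nonzero solution $u$ of $u''=\mu u$, and an analytic function $\ell(s)$ with $\ell(0)=1/p$, such that the following holds. Both $u$ and $\ell$ depend analytically on the parameters. On the lower branch, uniformly for $\xi\ge T_0$,
\begin{equation}\label{e:asy}
|v|\le C\re^{-3\sigma\xi/4},\qquad |(U,U')-(u,u')|\le C|v|^2|(u,u')|\le C'\re^{-\sigma\xi}.
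\end{equation}
For $T\ge T_0$, the restriction of $a(\cdot+T)$ to $\xi\le0$ extends to a trigger front if and only if
\begin{equation}\label{e:match}
u(T)+\ell(s)u'(T)=0,\qquad s=\re^{-2\sigma T}|u'(T)|^2 .
\end{equation}
Here $s$ and its first derivatives in $T$ and the parameters are $\rO(\re^{-\sigma T})$.
\end{Lemma}

\begin{proof}
We use Poincar\'e linearization, whose short proof we recall in order to track the parameters. Equation \eqref{e:a} is
\[
v'=(M-\sigma)v+N(v),\qquad M=\begin{pmatrix}0&1\\ \mu&0\end{pmatrix},\qquad N(v)=\begin{pmatrix}0\\ g|v_1|^2v_1\end{pmatrix}.
\]
Since $\mu$ is close to a point of $(-\infty,0]$, we have $\|\re^{M\xi}\|\le C\re^{\sigma|\xi|/4}$. Small solutions thus satisfy $|v(\xi)|\le C\re^{-3\sigma\xi/4}|v(0)|$, and
\[
\Psi(v(0)):=\lim_{\xi\to\infty}\re^{(\sigma-M)\xi}v(\xi)=v(0)+\int_0^\infty\re^{(\sigma-M)\xi}N(v(\xi))\rd\xi
\]
converges uniformly. The same estimates hold after complexifying variables and parameters, so $\Psi$ is analytic in both. It commutes with phase rotations, satisfies $\Psi(v)=v+\rO(|v|^3)$, and conjugates the flow to its linearization.

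By Proposition \ref{p:free} and continuity, the lower branch enters the domain of $\Psi$. Defining $u$ by $\Psi(v(\xi))=\re^{-\sigma\xi}(u,u')$ gives \eqref{e:asy} and the bounds on $s$.

Now consider $\xi>0$. By \eqref{e:Q}, a decaying solution with small data at $\xi=0$ is small in $H^1(0,\infty)$, so it lies on the local stable manifold. This manifold is analytic, invariant under phase rotations, and tangent to $\{v_2=-pv_1\}$. The same is true of its image under $\Psi$, which therefore has the form $v_1=-\ell(|v_2|^2)v_2$ with $\ell(0)=1/p$. This gives \eqref{e:match}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
At $(c_\lin,\omega_\lin)$ we have $\eps=\eta=\mu=0$ and $U=\re^{-\nu_\lin\xi}A$. Existence and uniqueness follow from Proposition \ref{p:free}. In \eqref{e:asy}, $u=\cA_\infty\xi+\cB_\infty$, and we have
\[
\bar UU'(\xi)=\int_{-\infty}^\xi\big(|U'|^2+gR|U|^2\big).
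\]
If $\cA_\infty=0$, the left-hand side tends to zero. Multiplying by $d$ and taking real parts then gives $\int_\R(|U'|^2+R|U|^2)=0$, a contradiction. Taking imaginary parts instead gives $\Im(\bar\cB_\infty\cA_\infty)=\gi\int_\R R|U|^2$, which is \eqref{e:imBA}.
\end{proof}

\subsection{Monotonicity of the flux and the reflected wave}

Fix $\alpha,\gamma$ with $\gi\ge0$, and fix $c\in(0,c_\lin)$. For $\eta$ near $0$, write
\[
u=P_+(\eta)\re^{\ri\kappa\xi}+P_-(\eta)\re^{-\ri\kappa\xi},\qquad \kappa=\sqrt{\eps-(\alpha+\ri)\eta}\approx\sqrt\eps .
\]
The coefficients $P_\pm$ are analytic. The goal of this subsection is the following.

\begin{Proposition}\label{p:refl}
We have $P_+(0)\ne0$, and $P_-$ does not vanish identically near $\eta=0$.
\end{Proposition}

We need to control the lower branch for $\eta<0$ not small. For such $\eta$, let $\sqrt\mu$ be the root with positive real part. It has negative imaginary part.

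\begin{Lemma}\label{l:flux}
Let $\gi>0$, and consider an outgoing wave train with $q>0$ and $\eta<0$. Put
\[
R_0=-\eta/\gi\in(0,R_*),\qquad \Gamma=2m-\gr R_0,
\]
and assume $\Gamma\ge0$. Then, on the lower branch, one of the following holds.
\begin{enumerate}
\item[(a)] The flux $J$ takes a negative value.
\item[(b)] The branch exists on $\R$, $J$ is positive and decreasing, and $(R,w)\to(0,-\sqrt\mu)$. Moreover $R<R_*$ and $|a'|^2\le(q^2+|m|+|\gr|R_*)R_*$.
\end{enumerate}
If $\Gamma=0$, then (a) holds.
\end{Lemma}

\begin{proof}
\emph{Step 1: an identity.} By \eqref{e:EJ}, $J'=F(R)-2\sigma J$ with $F(R)=\gi R(R-R_0)$. For $J\ge0$, let $\rho=\rho(J)\ge R_0$ solve $F(\rho)=2\sigma J$. This function is smooth and increasing, with $\rho(0)=R_0$ and $\rho(qR_*)=R_*$. We have
\begin{equation}\label{e:Jp}
J'=-\gi(\rho-R)(R+\rho-R_0),\qquad \rho'=\frac{2\sigma J'}{\gi(2\rho-R_0)}.
\end{equation}
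Define
\[
y=\frac J\rho=\frac{\gi(\rho-R_0)}{2\sigma},\qquad \varphi=m-\gr\rho-y^2,\qquad
D=\frac{J^2}{\rho}+m\rho-\tfrac12\gr\rho^2-E .
\]
Then
\begin{align*}
D'&=\varphi\rho'+2y\big(F(R)-2\sigma y\rho\big)+4\sigma|a'|^2-2\gi(R-R_0)y\rho,\\
D&=y^2\rho+(\rho-R)\big(m-\tfrac12\gr(\rho+R)\big)-|a'|^2 .
\end{align*}
Combining these with \eqref{e:Jp}, we find
\begin{equation}\label{e:D}
D'+4\sigma D=2\sigma(\rho-R)\,G,\qquad
G=2m-\gr(\rho+R)-\frac{\gi y}{\sigma}(R-R_0)-\frac{R+\rho-R_0}{2\rho-R_0}\,\varphi .
\end{equation}

\emph{Step 2: $G>0$ when $R_0\le\rho<R_*$ and $0<R\le\rho$.} As a function of $\rho$, $\varphi$ is concave, and $\varphi(R_*)=0$ by \eqref{e:wt}. Also $\varphi(R_0)=m-\gr R_0>0$. This follows from \eqref{e:wt} if $\gr\ge0$, and from $2\varphi(R_0)=\Gamma-\gr R_0$ if $\gr<0$. Hence $\varphi>0$ on $[R_0,R_*)$.

Now $G$ is affine in $R$ and equals $\varphi$ at $R=\rho$. It remains to show that $G\ge0$ at $R=0$. There,
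\[
G\ge 2m-\gr\rho-t(m-\gr\rho),\qquad t=\frac{\rho-R_0}{2\rho-R_0}\in[0,\tfrac12).
\]
If $\gr\ge0$, then $m\ge m-\gr\rho\ge\varphi>0$, and the right-hand side is positive. If $\gr<0$, the right-hand side equals $(1-\frac t2)\Gamma+\frac12|\gr|(\rho-R_0)\ge0$.

\emph{Step 3: the flux decreases while it is positive.} As $\xi\to-\infty$, $R-R_*\sim-C\re^{\lambda_\mathrm{u}\xi}$ with $C>0$. The equation for $J$ then gives
\[
J'\sim-\frac{CF'(R_*)\lambda_\mathrm{u}}{\lambda_\mathrm{u}+2\sigma}\,\re^{\lambda_\mathrm{u}\xi}<0 .
\]
By \eqref{e:Jp}, there is thus a maximal interval $(-\infty,\xi_1)$ on which $J>0$ and $R<\rho$. On this interval $J$ decreases, so $0<R<\rho<R_*$. By \eqref{e:D} and Step 2,
\begin{equation}\label{e:Dmon}
\re^{4\sigma\xi}D\ \text{ is positive and increasing on }(-\infty,\xi_1),
\end{equation}
since it tends to $0$ at $-\infty$. The inequality $D>0$ gives the bound on $|a'|$ stated in (b), so there is no blowup at $\xi_1$.

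Suppose $\xi_1<\infty$. Then $D(\xi_1)>0$, whereas $R=\rho$ would give $D=-(|a|')^2\le0$. Hence $J(\xi_1)=0$ and $R(\xi_1)<R_0$. Near $\xi_1$, we have $(\re^{2\sigma\xi}J)'=\re^{2\sigma\xi}F(R)<0$, except at isolated zeros of $a$. So (a) holds.

\emph{Step 4: the case $\xi_1=\infty$.} The orbit is bounded and $J\to J_\infty\in[0,qR_*)$. Along any orbit in the limit set, $F(R)\equiv2\sigma J_\infty$, so $R\equiv0$ or $R\equiv\rho(J_\infty)$. In the second case that orbit is a wave train. By \eqref{e:wt}, $\varphi$ then vanishes at $\rho(J_\infty)$, contrary to Step 2. Thus $R\to0$.

Now $U''=(\mu+o(1))U$ with $\Re\sqrt\mu>0$. By Perron's theorem, for a nonzero solution of such an equation $U'/U$ tends to $\sqrt\mu$ or to $-\sqrt\mu$. Since $\Im w>0$, the limit is $-\sqrt\mu$. So (b) holds.

Finally, suppose that $\xi_1=\infty$ and $\Gamma=0$. By \eqref{e:wt}, this forces $\gr<0$, so $m=\gr R_0/2<0$. Then $\Re\mu>\sigma^2$ and $\Re\sqrt\mu>\sigma$, and \eqref{e:red} gives $R=o(\re^{-4\sigma\xi})$. At the origin, $D=R_0\Gamma/2=0$. Hence $D=\rO(J+R+|a'|^2)=\rO(R)$, which contradicts \eqref{e:Dmon}.
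\end{proof}

\begin{proof}[Proof of Proposition \ref{p:refl}]
At $\eta=0$, \eqref{e:asy} gives
\[
\sqrt\eps\,\big(|P_+|^2-|P_-|^2\big)=\lim_{\xi\to\infty}\re^{2\sigma\xi}J\ge0,
\]
with equality if $\gi=0$. Since $u\ne0$, this shows $P_+(0)\neq0$ and settles the case $\gi=0$. Let $\gi>0$, and suppose that $P_-\equiv0$.

\emph{Step 1: an interval of wave trains.} We use $q$ as the parameter, with $R_*=1-(q+\alpha\sigma)^2$ and $\eta$ given by \eqref{e:wt}. Let $q_\mathrm{a}$ be the value at $\eta=0$ found in Proposition \ref{p:free}, and let $q_0=-\sigma\gr/\gi$. Then $q_\mathrm{a}>\max\{0,q_0\}$.

For $\max\{0,q_0\}<q<q_\mathrm{a}$, equations \eqref{e:cg} and \eqref{e:wt} show that $\eta<0$, that $R_*>0$, and that the wave train is outgoing. They also give
\[
\Gamma=2q(q-2q_0)+\gr R_0 .
\]
If $\gr\ge0$, then $q_0\le0$ and $\Gamma>0$, and we set $q_\mathrm{b}=0$. If $\gr<0$, then $q_0>0$, $\Gamma<0$ at $q_0$, and $\Gamma=2m>0$ at $q_\mathrm{a}$. In this case let $q_\mathrm{b}$ be the largest zero of $\Gamma$ in $(q_0,q_\mathrm{a})$.

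Lemma \ref{l:flux} applies on $I=(q_\mathrm{b},q_\mathrm{a})$. Let $S\subset I$ be the set where (b) holds. Since (a) is an open condition, $S$ is closed in $I$.

The set $S$ contains all $q<q_\mathrm{a}$ close to $q_\mathrm{a}$. Indeed, $P_-=0$ and \eqref{e:asy} give $w=\ri\kappa+\rO(|v|^2)$, so $J>0$ for $\xi\ge T_1$, with $T_1$ large and independent of $q$. On $(-\infty,T_1]$, the flux has a positive lower bound at $q=q_\mathrm{a}$, and hence for nearby $q$.

\emph{Step 2: near any $q_1\in S$, the set $S$ is the zero set of an analytic function.} The equilibrium $(0,-\sqrt\mu)$ of \eqref{e:red} is a saddle. It is unstable within $\{R=0\}$ and stable in the direction of $R$. Its local stable manifold is an analytic graph $w=H(R;q)$ on which $\Im w>0$. Choose $\xi_2$ so large that, for $q=q_1$, the lower branch lies well inside this local manifold for $\xi\ge\xi_2$. Define
\[
f(q)=w(\xi_2;q)-H\big(R(\xi_2;q);q\big).
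\]
If $q$ is near $q_1$ and $f(q)=0$, then $J>0$ on $\R$, so $q\in S$.

Conversely, let $q^{(n)}\to q_1$ with $f(q^{(n)})\ne0$. The corresponding orbits leave a fixed small neighborhood of the saddle at times that tend to infinity. Along a subsequence, the exit points converge to $(0,\tilde w)$ with $\tilde w\ne-\sqrt\mu$. Translate the exit time to $0$ and divide $U$ by its value there. The resulting functions converge in $C^1_\mathrm{loc}$ to a solution of $\tilde U''=\mu\tilde U$ with $\tilde U'/\tilde U\to\sqrt\mu$ at $+\infty$. Since $\Im\sqrt\mu<0$, alternative (a) holds for large $n$ in the subsequence. So points of $S$ near $q_1$ are zeros of $f$.

\emph{Step 3: contradiction.} The set $S$ is closed, is locally the zero set of an analytic function, and contains an interval. By the identity theorem, $S=I$.

If $\gr<0$, then $\Gamma=0$ at $q_\mathrm{b}$. By Lemma \ref{l:flux}, (a) holds at $q_\mathrm{b}$, and hence for nearby $q$. This contradicts $S=I$.

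If $\gr\ge0$, let $q\searrow0$. Then $R_0=R_*-2\sigma q/\gi\to1-\alpha^2\sigma^2>0$, and (b) gives $|R'|\le C$ uniformly in $q$. On its way from $R_*$ to $0$, $R$ spends a time of at least $R_0/(3C)$ in $[R_0/3,2R_0/3]$. There $J'\le F(R)\le-\frac29\gi R_0^2$. So the decreasing function $J$ drops by an amount that is bounded below independently of $q$. But $0<J<qR_*\to0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

Part (i) is contained in Lemma \ref{l:apriori}. For (ii), assume $\gi\ge0$. We use $\beta=\Im\kappa$ as the parameter in place of $\eta$, which is possible since $\mathrm d\beta/\mathrm d\eta=-1/(2\sqrt\eps)$ at $\eta=0$. By Proposition \ref{p:refl}, $P_-=\beta^nP(\beta)$ for an integer $n\ge0$ and an analytic function $P$ with $P(0)\ne0$.

By \eqref{e:p}, $1\pm\ri\sqrt\eps/p\ne0$. Hence \eqref{e:match} can be written as
\[
\re^{2\ri\kappa T}=\beta^n\re^{\Lambda(\beta,s)},\qquad
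\re^{\Lambda}=-\frac{P\,(1-\ri\kappa\ell(s))}{P_+(1+\ri\kappa\ell(s))},
\]
where $\Lambda$ is continuous near $(0,0)$, with $|\Lambda|<K$ for some $K$. Set $T=(\pi j+\tau)/\Re\kappa$. It suffices to solve
\begin{equation}\label{e:mir}
2\beta T+n\log\beta+\Re\Lambda=0,\qquad 2\tau-\Im\Lambda=0,
\end{equation}
where the logarithm is omitted if $n=0$.

Consider the rectangle $\beta_j^-\le\beta\le j^{-1/2}$, $|\tau|\le K$, where $\beta_j^-=j^{-2}$ if $n\ge1$ and $\beta_j^-=-j^{-1/2}$ if $n=0$. For large $j$, $T$ is comparable to $j$ on this rectangle and $s$ is small. The first expression in \eqref{e:mir} is then negative at $\beta=\beta_j^-$ and positive at $\beta=j^{-1/2}$. The second is negative at $\tau=-K$ and positive at $\tau=K$. By the Poincar\'e--Miranda theorem, two continuous functions with these signs have a common zero. By Lemma \ref{l:match}, it gives a trigger front.

The first equation yields $\beta=\rO(j^{-1}\log j)$, and so $T=\pi j/\sqrt\eps+\rO(\log j)$. For $0<\delta<\sqrt{R_*}$, the interface distance is $T+\rO(1)$. This proves (ii). \qed

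\subsection{Proof of Theorem \ref{t:3}}

We apply Lemma \ref{l:match} near $(c_\lin,\omega_\lin)$, with $T_0$ large. By transversality, we can normalize the lower branch so that $|a|$ takes the value $\delta$ for the last time at $\xi=0$. The shift $T$ in \eqref{e:match} is then the interface distance. In all steps, $(\alpha,\gamma)$ may vary in a small neighborhood.

\paragraph{Every front solves the matching condition.}
By Theorem \ref{t:1}(i), every trigger front has $\eta=\rO(\eps)$. Its wave train is therefore the outgoing one near $k_\lin$. We claim that, for small $\eps$, the front is a translate of the lower branch with $T\ge T_0$.

Otherwise there is a sequence of fronts with $\eps\to0$ whose data at $\xi=0$ lie on the wave train, on the lower branch at times $T<T_0$, or on the upper branch. In the last case the times are also bounded above. Indeed, by Proposition \ref{p:free} the limiting upper branch exceeds the bound of Lemma \ref{l:apriori} at some finite time, and nearby branches do the same.

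In all cases the data stay away from zero. By Lemma \ref{l:apriori}, a subsequence of the fronts converges locally uniformly to a nonzero bounded solution with $c=c_\lin$. This contradicts Theorem \ref{t:1}(i).

\paragraph{Solving the matching condition.}
Write $u=\cA\,\kappa^{-1}\sin\kappa\xi+\cB\cos\kappa\xi$, where $\kappa^2=-\mu$. Note that $\mu\ne0$ because $\eps>0$. The coefficients are analytic in the parameters, and $\cA\ne0$ by Theorem \ref{t:2}. The function $\Theta(z)=\kappa^{-1}\arctan(\kappa z)=z+\rO(\mu)$ is analytic in $(z,\mu)$ for bounded $z$ and small $\mu$. By the addition formula, \eqref{e:match} is equivalent to
\[
\sin\big(\kappa(T+Z)\big)=0,\qquad Z=\Theta(\cB/\cA)+\Theta(\ell(s))=Z_0+\rO(\eps+\re^{-\sigma T}).
\]
Since $T+Z\ne0$, this says that $-\mu=\pi^2j^2/(T+Z)^2$ for a unique integer $j\ge1$. In particular, $\arg(-\mu)=\rO(1/T_0)$, so $\tilde\eta=\eta/\eps$ is $\rO(1/T_0)$. With $\zeta=\sqrt\eps/(\pi j)$ and $\tau=\zeta T$, the equation becomes
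\begin{equation}\label{e:final}
\tau-\big(1-(\alpha+\ri)\tilde\eta\big)^{-1/2}+\zeta Z=0 .
\end{equation}
All fronts thus correspond to points $(\tau,\tilde\eta)$ in a small neighborhood of $(1,0)$.

At $(1,0)$, the sum of the first two terms in \eqref{e:final} vanishes. Its partial derivatives there are $1$ and $-(\alpha+\ri)/2$, which are independent over $\R$. The term $\zeta Z$ is $\rO(\zeta)$ in the $C^1$ norm, uniformly in $j$, because $\partial_\tau(\zeta Z)=\partial_TZ=\rO(\re^{-\sigma\tau/\zeta})$. So for small $\eps$ and every $j\ge1$, there is exactly one solution in this neighborhood. It is analytic in the parameters and has $T\ge T_0$.

At this solution $Z=Z_0+\rO(\eps)$. The imaginary and real parts of \eqref{e:final} give
\[
\tilde\eta=2\zeta\Im Z_0+\rO(\zeta\sqrt\eps),\qquad
\tau=1+\zeta(\alpha\Im Z_0-\Re Z_0)+\rO(\zeta\sqrt\eps).
\]
These are the expansions of $\omega_j=\omega_\rab+(1+\alpha^2)\eps\tilde\eta$ and $\xi_{*,j}=\tau/\zeta$. The second shows that different $j$ give different fronts. The expansion of $k_j$ follows from $\partial_k\Omega=-2\sqrt{1+\gamma^2}+\rO(\eps)$. \qed

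\section{Continuation of the primary front}\label{s:4}

We prove Theorem \ref{t:4} by perturbing from the real equation. Throughout, $\chi_+=-1$.

\paragraph{The real front.}
Let $\alpha=\gamma=\omega=0$ and $0\le c<2$. The positive front $\psi$ of $\psi''+c\psi'+\chi\psi-\psi^3=0$ is known \cite{MS,Mon}. We recall a phase-plane construction because we need transversality.

On the lower branch, $(\re^{c\xi}\psi')'<0$ while $0<\psi<1$, so $\psi$ decreases. It crosses zero: for $c=0$ it is a translate of $-\tanh(\xi/\sqrt2)$, and for $c>0$ it converges to the origin, which is a focus. On the positive half of the stable manifold for $\chi=-1$, we have $(\re^{c\xi}\psi')'>0$. So in backward time $\psi'$ stays negative and $\psi$ is unbounded.

The two curves are therefore graphs $\psi'=-f_-(\psi)$ and $\psi'=-f_+(\psi)$ over $[0,1]$, with $f_+(0)=0<f_-(0)$ and $f_-(1)=0<f_+(1)$. At any intersection, $\partial_\psi(f_+-f_-)=2\psi/f_\pm>0$. Hence they intersect exactly once, transversely. This defines the decreasing front $\psi$.

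\paragraph{Persistence.}
Fix $c_1<2$ close to $2$, and let $c$ range over a neighborhood of $[0,c_1]$. Use $q$ as a parameter, with $\omega=\Omega(-q-\alpha\sigma;c)$. At $\alpha=\gamma=q=0$, the polynomial \eqref{e:char} is $(\lambda+2\sigma)(\lambda^2+2\sigma\lambda-2)$. Its largest root is positive and simple, also at $\sigma=0$.

For small $(\alpha,\gamma,q)$, the wave train thus has a one-dimensional strong unstable manifold in \eqref{e:red}, analytic in all parameters. It coincides with the unstable manifold when the wave train is outgoing. For $\xi>0$, we use the one-dimensional stable manifold of $(R,w)=(0,-p)$.

We match these two curves at $\xi=0$ in the coordinates $(R,\Re w,J)$. By transversality, the conditions on $R$ and $\Re w$ determine the times along both curves as analytic functions of $(\alpha,\gamma,c,q)$. It remains to match $J$. For $\xi\ne0$, \eqref{e:U} and \eqref{e:wt} give
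\[
\big(\re^{2\sigma\xi}(J-qR)\big)'=-\re^{2\sigma\xi}\Big(qR'+\gi R(R_*-R)+\frac{2\alpha}{1+\alpha^2}R\,\mathbf 1_{\xi>0}\Big).
\]
Integrate over both half lines. Up to terms of higher order in $(\alpha,\gamma,q)$, the jump $J(0^-)-J(0^+)$ equals
\[
q\int_\R\re^{c\xi}|(\psi^2)'|\rd\xi-(\gamma-\alpha)\int_\R\re^{c\xi}\psi^2(1-\psi^2)\rd\xi-2\alpha\int_0^\infty\re^{c\xi}\psi^2\rd\xi .
\]
The coefficient of $q$ is positive. The implicit function theorem gives a unique small solution $q(\alpha,\gamma,c)$, which is analytic. By conjugation, it is odd in $(\alpha,\gamma)$.

\paragraph{Identification with $j=1$.}
For $\alpha=\gamma=0$ and $c=c_1$, the trigger lies before the first zero of the lower branch. By \eqref{e:asy}, that branch has opposite signs at consecutive extrema of $u$. Hence $T\le 3\pi/(2\sqrt\eps)+\rO(1)$.

For small $(\alpha,\gamma)$ and $c$ near $c_1$, our solutions have $\cg<0$ and, by continuity, $T<7\pi/(4\sqrt\eps)$. By Theorem \ref{t:3}, they are the fronts with $j=1$. The two families therefore form one analytic curve on $[0,c_\lin)$.

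\paragraph{The wavenumber at $c=0$.}
For $c=0$ we have $f_-=(1-\psi^2)/\sqrt2$ and $f_+=\psi\sqrt{1+\psi^2/2}$, so $\psi(0)=\frac12$. Substituting $\psi$ for $\xi$ gives $\int_\R|(\psi^2)'|=1$ and
\[
\int_{-\infty}^0\psi^2(1-\psi^2)=\frac{7\sqrt2}{24},\qquad
\int_0^\infty\psi^2=\frac{3\sqrt2}{2}-2,\qquad
\int_0^\infty\psi^4=\frac83-\frac{15\sqrt2}{8}.
\]
Thus
\[
-k_1(0)=q=\frac{11\sqrt2-14}{3}(\gamma-\alpha)+(3\sqrt2-4)\alpha+\rO(|\alpha|^3+|\gamma|^3),
\]
which is \eqref{e:k0}.

Finally, $\cg=2(\gamma-\alpha)k_1(c)-c$ is strictly decreasing on $[0,c_1]$ for small $(\alpha,\gamma)$, because $k_1'$ is uniformly bounded there. It is negative on $[c_1,c_\lin)$ by Theorem \ref{t:3}. So it has a positive zero exactly when $(\gamma-\alpha)k_1(0)>0$, and that zero is unique. This proves Theorem \ref{t:4}. \qed

\section{Discussion and future work}\label{s:5}

Theorem \ref{t:1} settles the existence problem for the step trigger at all positive speeds and all dispersion parameters. It also shows that $\omega_\rab(c)$, which served in \cite{GS} as an approximation near $c_\lin$, is an exact accumulation point of front frequencies at every speed in $(0,c_\lin)$.

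Several questions remain open. Away from $c_\lin$ we have not classified all fronts, and for large dispersion we have not continued the primary branch. Theorem \ref{t:4} shows that any general continuation result must allow the group velocity to vanish. Below the speed $c_0$, we expect fronts with zero group velocity and algebraic tails to take over, but we have not proved this. Our construction for general $(\alpha,\gamma)$ also uses $c>0$, so standing triggers are covered only for weak dispersion. Finally, Theorem \ref{t:3} provides the fronts needed to extend the stability analysis of \cite{GdR} beyond $\alpha\approx\gamma$.

\end{document}
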